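\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wcM}{\widetilde{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
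\newcommand{\cT}{\mathcal{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\lie}{\mathfrak}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Prym}{\mathsf{P}}
\newcommand{\full}{\mathrm{full}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}

\title[Arbitrary group actions on Higgs bundle moduli spaces]{Fixed points of arbitrary groups of symmetries of Higgs bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barajas, Basu and García-Prada described the stable and simple fixed points of a finite group acting on the moduli space of $G$-Higgs bundles over a compact Riemann surface $X$. They assume that the action comes from holomorphic automorphisms of $X$ and $G$, central twists and rescalings. We replace this assumption by intrinsic ones. For $G$ almost simple and $X$ of genus at least four, we determine the whole fixed locus of any group of isometries of Hitchin's metric, and of any group of algebraic automorphisms of the de Rham moduli space. There are two ingredients. The first is an exact Prym--Narasimhan--Ramanan construction, which allows antiholomorphic symmetries, infinite groups, real structure groups, and a base that is non-compact or of higher dimension. The second is a rigidity theorem: all isometries, and all automorphisms of the de Rham space, come from $X$ and $G$. In the de Rham case this is proved by reduction to positive characteristic.
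\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of the problem}

Let $X$ be a compact Riemann surface and $G$ a connected semisimple complex Lie group with centre $Z$. Write $\cM(X,G)$ for the moduli space of polystable $G$-Higgs bundles and $\cM_*(X,G)$ for its stable and simple locus. Four operations preserve these spaces: twisting by a $Z$-bundle, applying an automorphism of $X$, applying an automorphism of $G$, and rescaling the Higgs field. They generate the group
\begin{equation*}
H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*.\tag{$\star$}
\end{equation*}
For a finite subgroup $\Gamma$ of ($\star$), Barajas, Basu and García-Prada \cite[Theorem D]{BBG} obtain inclusions
\begin{equation}\label{eq-BBG}
\cM_*(X,G)^{\Gamma}\subset\mathcal U\subset\cM(X,G)^{\Gamma},
\end{equation}
where $\mathcal U$ is a union of images of moduli spaces of twisted equivariant Higgs pairs on étale covers of $X$. They call this the Prym--Narasimhan--Ramanan construction; see also \cite{thesis}. It builds on Narasimhan--Ramanan \cite{NR}, García-Prada--Ramanan \cite{GR}, García-Prada--Wilkin \cite{GW}, Barajas--García-Prada \cite{BG}, and the theory of twisted equivariant bundles of \cite{BGGM}.

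One purpose of \cite{BBG} is to find supports of branes in the hyperkähler manifold $\cM_*(X,G)$. For that purpose the hypothesis that $\Gamma$ lies in ($\star$) is restrictive. It excludes the isometries that produce branes of types ABA and AAB, which have been studied for single involutions \cite{BS,BiG}. It is also not a condition on the geometry of the moduli space. The problem considered here is to describe $\cM(X,G)^{\Gamma}$ knowing only that $\Gamma$ preserves Hitchin's metric, or only that it preserves the algebraic structure of the moduli space of flat connections.

\subsection{The Prym--Narasimhan--Ramanan construction for geometric actions}

We first enlarge the class of actions to which the construction applies. Let $G$ be any connected semisimple real Lie group with finite centre, and let $X$ be any connected complex manifold with finitely generated fundamental group. We regard $\cM(X,G)$ as the set of isomorphism classes of solutions of the Hitchin--Simpson equations. It carries an action of
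\[
\cS=H^1(X,Z)\rtimes\bigl((\U(1)\rtimes\Aut^{\pm}(X))\times\Out_{\R}(G)\bigr).
\]
Here $\Aut^{\pm}(X)$ consists of the holomorphic and antiholomorphic automorphisms, and $\Out_{\R}(G)$ is the outer automorphism group of $G$ as a real Lie group. For complex $G$, every finite subgroup of ($\star$) lies in $\cS$.

Let $\Gamma\le\cS$ be a subgroup and $\eta:\Gamma\to\Aut^{\pm}(X)$ the projection. A \emph{datum} $\dd$ for $\Gamma$ (Definition \ref{def-datum}) prescribes a finite étale cover $Y\to X$, an extension $N$ of $\ker\eta$ acting on $G$, and a twisting. It determines a moduli set $\cM(\dd)$ of twisted equivariant solutions on $Y$ with connected structure group. There is an induction map $\cM(\dd)\to\cM(X,G)$, whose image is denoted by $\wcM(\dd)$. A solution is \emph{full} if $N$ accounts for all automorphisms of the induced one.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{th-PNR}). {\it For every subgroup $\Gamma\le\cS$,
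\[
\cM(X,G)^{\Gamma}=\bigcup_{\dd}\wcM(\dd).
\]
More precisely, induction is a bijection
\[
\bigsqcup_{[\dd]}\cM^{\full}(\dd)/\Aut(\dd)\longrightarrow\cM(X,G)^{\Gamma},
\]
where $[\dd]$ runs over the equivalence classes of data.}
\medskip

The last subsection of the introduction of \cite{BBG} proposes extensions to antiholomorphic symmetries, to punctured surfaces and to real forms. Theorem A gives the fixed point description in all three settings, in terms of solutions of the equations. It is also an equality, whereas $\mathcal U$ can miss non-simple fixed points \cite[Section 1]{BG}. As with (\ref{eq-BBG}), the statement concerns sets of points.

The proof is elementary. It combines the reductions and coverings of \cite{BBG} with two familiar devices of gauge theory. One is the group of all lifts of a symmetry that preserve a connection, as in \cite{BM}. The other is the reduction of a connection to the centralizer of its stabilizer.

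\subsection{Fixed points for general \texorpdfstring{$\Gamma$}{Gamma}}

Now let $X$ be a compact Riemann surface of genus $g\ge4$ and $G$ an almost simple complex group. Fix $d\in\pi_1(G)$, and let $\cM_d$ be the corresponding component of $\cM(X,G)$. Let $\cC_d$ be the de Rham moduli space of $G$-bundles of type $d$ with algebraic connection. Non-abelian Hodge theory identifies $\cC_d$ with $\cM_d$ as a topological space.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{th-isometries}). {\it Every isometry of Hitchin's metric on the stable and simple locus of $\cM_d$ is induced by an element of $\cS$.}

\medskip
\noindent{\bf Theorem C} (Theorem \ref{th-deRham}). {\it The automorphism group of the algebraic variety $\cC_d$ is the finite group $H^1(X,Z)\rtimes(\Aut(X)\times\Out(G,d))$, where $\Out(G,d)$ is the stabilizer of $d$.}
\medskip

Together with Theorem A, these solve the problem stated above.

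\medskip
\noindent{\bf Theorem D} (Theorem \ref{th-general}). {\it Let $\Gamma$ be any group of isometries of the stable and simple locus of $\cM_d$, or any group of algebraic automorphisms of $\cC_d$. Then $\Gamma$ is the image of a subgroup $\widetilde\Gamma\le\cS$, which is finite if $\Gamma$ is, and
\[
\cM_d^{\Gamma}=\bigcup_{\dd}\wcM(\dd)\cap\cM_d,
\]
where $\dd$ runs over the data for $\widetilde\Gamma$. The bijection of Theorem A decomposes this set into disjoint pieces.}
\medskip

The closest precedent for Theorem B is due to Baraglia \cite{Baraglia}. For trace-free Higgs vector bundles with fixed determinant and $g\ge3$ he found all biholomorphisms, and when rank and degree are coprime he found all isometries. I follow his method of classifying holomorphic vector fields through the period map. Theorems B and C are both reduced to Fringuelli's description \cite{Fringuelli} of the automorphisms of the moduli space of $G$-bundles, and this is the reason for assuming $g\ge4$.

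I know of no earlier case of Theorem C. The difficulty is that $\cC_d$ has no Hitchin map, so nothing obviously forces an automorphism to respect the divisor at infinity. In characteristic $p$, however, the $p$-curvature produces a Hitchin map \cite{LP,CZ}. We show that this map is intrinsic and that it determines the divisor at infinity. Reduction modulo $p$ was used in a similar spirit for the Weyl algebra by Tsuchimoto \cite{Tsuchimoto} and by Belov-Kanel and Kontsevich \cite{BK}.

\subsection{Outline of the paper}

Section \ref{sec-higgs} defines the action of $\cS$, and Section \ref{sec-PNR} proves Theorem A and its analogue for character varieties. Section \ref{sec-hitchin} collects what is needed about the Hitchin fibration. Theorems B, C and D are proved in Sections \ref{sec-isometries}, \ref{sec-deRham} and \ref{sec-general}.

\subsection{Further developments}

Theorems B and C can fail when $G$ is not almost simple, since symmetries may be applied to one factor only. Genera two and three are covered by Theorem A, but Theorems B--D are not proved for them here. The main remaining question is whether every automorphism of the character variety, with its affine algebraic structure, comes from mapping classes, outer automorphisms and central twists. This is known for $\SL(2,\C)$ \cite{MS}, and I have not been able to prove it in higher rank. A positive answer would make Corollary \ref{cor-character} apply to all algebraic actions on the character variety.

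\section{Higgs bundles and their symmetries}\label{sec-higgs}

In Sections \ref{sec-higgs} and \ref{sec-PNR}, $G$ is a connected semisimple real Lie group with finite centre $Z$; complex groups are allowed. Fix a maximal compact subgroup $K$, with Cartan decomposition $\lie g=\lie k\oplus\lie m$. Let $X$ be a connected complex manifold with finitely generated fundamental group. All groups act on the left, including structure groups of principal bundles.

\subsection{Harmonic fields}

A \textbf{field} on $X$ is a triple $x=(P,A,\Phi)$. Here $P$ is a smooth principal $K$-bundle, $A\in\Omega^1(P,\lie k)$ is a connection, and $\Phi\in\Omega^1(P,\lie m)$ is horizontal and $K$-equivariant. The field is \textbf{simple} if $\Aut(x)=Z$. Write $\Phi=\varphi+\bar\varphi$ with $\varphi$ of type $(1,0)$. For $\mu\in\U(1)$ put $\mu\Phi=\mu\varphi+\bar\mu\bar\varphi$.

The field is \textbf{harmonic} if the $G$-connection $A+\mu\Phi$ is flat for every $\mu\in\U(1)$. On a Riemann surface these are Hitchin's equations. We denote by $\cM(X,G)$ the set of isomorphism classes of harmonic fields.

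If $X$ is compact Kähler, this set is the moduli space of polystable $G$-Higgs bundles with vanishing rational characteristic classes of the complexified bundle. It is also the character variety of $\pi_1(X)$ \cite{Hitchin,Simpson88,Corlette,GGM}. If $X$ is a punctured surface, moduli spaces of parabolic Higgs bundles are subsets of it, defined by conditions at the punctures \cite{Simpson90,BGM}. The arguments below treat one field at a time, so they restrict to any invariant subset.

\subsection{Group actions on the moduli space}

Let $\Lambda=H_1(X,\Z/|Z|)$, and let $X'\to X$ be the corresponding connected Galois cover. Then $H^1(X,Z)=\Hom(\Lambda,Z)$. In the group $\cS$, antiholomorphic automorphisms of $X$ act on $\U(1)$ by conjugation, and $(\eta,a)$ sends $\alpha\in\Hom(\Lambda,Z)$ to $a\circ\alpha\circ\eta_*^{-1}$.

Every class in $\Out_{\R}(G)$ has a representative that preserves $K$, and two such representatives differ by $\Int_k$ for some $k\in K$. Let $\widehat{\cS}$ be the group of pairs $(\gamma,\theta)$, where $\gamma=(\alpha,\mu,\eta,a)\in\cS$ and $\theta$ is a representative of $a$ preserving $K$. The formula
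\begin{equation}\label{eq-c}
c_{\gamma,\theta}(k,\lambda)=\bigl(\theta(k)\,\alpha(\eta_*\lambda),\ \eta_*\lambda\bigr)
\end{equation}
defines a homomorphism $c:\widehat{\cS}\to\Aut(K\times\Lambda)$. Thus a central twist becomes an automorphism of a disconnected structure group.

Given a field $x$, put $P'=P\times_XX'$. This is a principal $(K\times\Lambda)$-bundle over $X$, and we pull $A$ and $\Phi$ back to it. A \textbf{$(\gamma,\theta)$-map} from $x$ to a field $x_1$ is a diffeomorphism $\psi:P'\to P_1'$ covering $\eta$ such that
\begin{equation}\label{eq-map}
\psi(up)=c_{\gamma,\theta}(u)\psi(p),\qquad \psi^*A_1=\theta A,\qquad \psi^*(\mu^{-1}\Phi_1)=\theta\Phi
\end{equation}
for $u\in K\times\Lambda$ and $p\in P'$.

Let $\gamma\cdot x$ be the field obtained from $x$ by pushing forward along $\eta$, extending the structure group by $\theta$, multiplying by $\mu$ and twisting by $\alpha$. A $(\gamma,\theta)$-map from $x$ to $x_1$ exists exactly when $x_1\cong\gamma\cdot x$. These maps compose according to the group law of $\widehat{\cS}$, and translation by $(k,\lambda)$ is a $(1,\Int_k)$-map from $x$ to itself. Hence the class of $\gamma\cdot x$ does not depend on $\theta$, and $\cS$ acts on $\cM(X,G)$.

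\section{Fixed points for geometric actions}\label{sec-PNR}

Fix a subgroup $\Gamma\le\cS$, and let $\widehat K$ be its preimage in $\widehat{\cS}$. This is an extension of $\Gamma$ by $K/Z$. Let $\eta:\Gamma\to\Aut^{\pm}(X)$ be the projection.

\subsection{Twisted equivariant fields}

\begin{definition}\label{def-datum}
A \textbf{datum} $\dd=(S,\tau,N,L,Y)$ for $\Gamma$ consists of the following.
\begin{enumerate}
\item A group $S$ and a homomorphism $\tau:S\to\widehat K$ such that the composite $S\to\Gamma$ is onto. We write $\theta_s$, $\eta_s$ and $\mu_s$ for the components of $\tau(s)$.
\item A normal subgroup $N\le S$ on which $\tau$ is injective and whose image in $\Gamma$ is $\ker\eta$. Let $H$ be the identity component of the subgroup of $K$ fixed by all $\theta_n$ with $n\in N$.
\item A closed subgroup $L\le K\times\Lambda$ with identity component $H$, mapping onto $\Lambda$, together with an embedding of $L$ as a normal subgroup of $S$. We require that
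\[
\tau(k,\lambda)=(1,\Int_k)\quad\text{and}\quad sls^{-1}=c_{\tau(s)}(l)
\]
for $l=(k,\lambda)\in L$ and $s\in S$.
\item A connected finite étale cover $Y\to X'$ with an action of $S$ in which $s$ covers $\eta_s$. The kernel of the action must be the direct product $H\times N$. The group $L/H$ must act as the Galois group of $Y\to X$, compatibly with its projection to $\Lambda$.
\end{enumerate}
\end{definition}

The group $S/N$ is an extension by $H$ of the group $\widehat\Gamma_Y$ of all lifts of $\eta(\Gamma)$ to $Y$. When $\Gamma$ is finite, it is a twisted product of $H$ and $\widehat\Gamma_Y$ in the sense of \cite{BGGM}.

\begin{definition}
A \textbf{$\dd$-field} is a principal $H$-bundle $Q\to Y$ with a connection $A$, a horizontal form $\Phi\in\Omega^1(Q,\lie m)$, and an action of $S/N$ by diffeomorphisms. The action extends that of $H$, covers the action on $Y$, and satisfies
\begin{equation}\label{eq-equivariant}
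s^*A=\theta_sA,\qquad s^*(\mu_s^{-1}\Phi)=\theta_s\Phi\qquad(s\in S).
\end{equation}
We write $\cM(\dd)$ for the set of isomorphism classes of $\dd$-fields such that $A+\mu\Phi$ is flat for all $\mu\in\U(1)$.
\end{definition}

For $s\in N$, condition (\ref{eq-equivariant}) says that $\varphi$ takes values in
\[
\lie m_N=\{v\in\lie m^{\C}\mid \mu_n\theta_n(v)=v\text{ for all }n\in N\}.
\]
So the elements of $\cM(\dd)$ are the solutions of the Hitchin--Simpson equations for twisted $\widehat\Gamma_Y$-equivariant $(H^{\C},\lie m_N)$-Higgs pairs on $Y$.

A $\dd$-field $Q$ is a principal $L$-bundle over $X$. Extending the structure group along $L\to K$ gives the \textbf{induced field} $x$ on $X$. Its bundle $P'$ is $(K\times\Lambda)\times_LQ$, and it contains $Q$. Flatness can be checked on $Y$, so $x$ is harmonic if and only if $Q\in\cM(\dd)$.

\begin{lemma}\label{lem-induced}
The action of $S$ on $Q$ extends to an action on $P'$ in which $s$ acts by a $\tau(s)$-map from $x$ to itself. In particular, the class of $x$ is fixed by $\Gamma$.
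\end{lemma}
\begin{proof}
Set $s[u,q]=[c_{\tau(s)}(u),sq]$. This is well defined by Definition \ref{def-datum}(3), and it satisfies the first identity in (\ref{eq-map}). The other two identities hold on $Q$ by (\ref{eq-equivariant}), and hence on $P'$ by equivariance.
\end{proof}

An \textbf{equivalence} $\dd\to\dd_1$ consists of an element $k\in K$, an isomorphism $e:S\to S_1$ and an $e$-equivariant isomorphism $Y\to Y_1$ over $X'$. We require that $e(N)=N_1$, that $e$ maps $L$ onto $L_1$ by conjugation by $k$, and that $\tau_1\circ e$ is the conjugate of $\tau$ by $(1,\Int_k)$. An equivalence carries a $\dd$-field $(Q,A,\Phi)$ to the $\dd_1$-field $(Q,\Ad_kA,\Ad_k\Phi)$. This amounts to replacing $Q\subset P'$ by $kQ$, so it does not change the induced field. Let $\Aut(\dd)$ be the group of self-equivalences.

\subsection{The canonical reduction of a fixed point}

Let $x$ be a field whose class is fixed by $\Gamma$. Let $\cA$ be the group of triples $(\gamma,\theta,\psi)$, where $(\gamma,\theta)\in\widehat K$ and $\psi$ is a $(\gamma,\theta)$-map from $x$ to itself. The projection $\tau:\cA\to\widehat K$ is onto. The translations form a normal subgroup $K\times\Lambda$ of $\cA$, on which $\cA$ acts through $c\circ\tau$.

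Let $\cA_0\le\cA$ be the preimage of $\ker\eta$, and for $p\in P'$ let $N_p$ be the stabilizer of $p$ in $\cA_0$. Since $\cA_0$ preserves each fibre of $P'\to X$, we have
\begin{equation}\label{eq-A0}
\cA_0=(K\times\Lambda)\rtimes N_p.
\end{equation}

\begin{lemma}\label{lem-Np}
The subgroup $N_p$ is constant along horizontal curves, and $\tau$ is injective on it. There is an exact sequence
\begin{equation}\label{eq-Np}
1\to\Aut(x)/Z\to N_p\to\ker\eta\to1.
\end{equation}
\end{lemma}
\begin{proof}
Elements of $\cA_0$ cover the identity and preserve the horizontal distribution, so they commute with parallel transport. This proves the first claim. An element of $N_p\cap\ker\tau$ therefore fixes a point in every fibre. It also commutes with $K\times\Lambda$, so it is trivial.

The map $N_p\to\ker\eta$ is onto by (\ref{eq-A0}). An element of its kernel has the form $(1,\Int_k,\psi)$, with $k$ determined up to $Z$, and $k^{-1}\psi$ is then an automorphism of $x$. Every automorphism arises in this way, with $k$ determined by its value at $p$.
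\end{proof}

\begin{proposition}\label{prop-canonical}
Let $Q$ be the connected component through $p$ of $\{q\in P'\mid N_q=N_p\}$, and let $S$ be its stabilizer in $\cA$. Put $L=S\cap(K\times\Lambda)$, let $H$ be the identity component of $L$, and put $Y=Q/H$. Then $(S,\tau,N_p,L,Y)$ is a datum, and $Q$ is a field for this datum which induces $x$. Another choice of $p$ replaces $Q$ by $kQ$ for some $k\in K$.
\end{proposition}
\begin{proof}
For $u\in K\times\Lambda$ we have $N_{up}=uN_pu^{-1}$. By (\ref{eq-A0}), this equals $N_p$ if and only if $u$ centralizes $N_p$. By Lemma \ref{lem-Np}, the set $\{q\mid N_q=N_p\}$ is therefore a principal subbundle of $P'$, invariant under parallel transport, whose structure group is the centralizer of $N_p$. The identity component of this centralizer is the group $H$ of Definition \ref{def-datum}(2).

It follows that $Q$ is a principal $L$-bundle over $X$, that $A$ restricts to a connection on it, and that $Y$ is a connected Galois cover with finite group $L/H$. Since $X'$ is connected, horizontal lifting shows that $Q\to X'$ is onto. Hence $L\to\Lambda$ is onto, and the translates $kQ$, for $k\in K$, cover $P'$.

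These translates are the connected components of the level sets of $q\mapsto N_q$. This proves the last assertion. The group $\cA$ permutes them, because $\cA_0$ is normal in $\cA$. Thus $\cA=K\cdot S$, and $S\to\Gamma$ is onto.

The group $S$ normalizes $N_p$, and $N_p$ acts trivially on $Q$. An element of $S$ acting trivially on $Y$ lies in $\cA_0$ and sends $p$ into $Hp$, so it lies in $H\times N_p$. All the conditions of Definition \ref{def-datum} now hold, and (\ref{eq-equivariant}) is the restriction of (\ref{eq-map}) to $Q$.
\end{proof}

Suppose that $x$ is induced by a $\dd$-field $Q$, and take $p\in Q$. Lemma \ref{lem-induced} gives a homomorphism $S\to\cA$, which embeds $N$ in $N_p$. We call $Q$ \textbf{full} if $N=N_p$. By (\ref{eq-Np}), this means that the kernel of $N\to\ker\eta$ is all of $\Aut(x)/Z$. Let $\cM^{\full}(\dd)\subset\cM(\dd)$ be the set of full elements.

\begin{theorem}\label{th-PNR}
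For every subgroup $\Gamma\le\cS$ we have $\cM(X,G)^{\Gamma}=\bigcup_{\dd}\wcM(\dd)$. Moreover, induction defines a bijection
\[
\bigsqcup_{[\dd]}\cM^{\full}(\dd)/\Aut(\dd)\longrightarrow\cM(X,G)^{\Gamma}.
\]
The simple fixed points correspond to the terms for which $N\to\ker\eta$ is an isomorphism.
\end{theorem}
\begin{proof}
Induced fields are fixed by Lemma \ref{lem-induced}. Every fixed field is induced by a full one, by Proposition \ref{prop-canonical}. The last assertion follows from (\ref{eq-Np}). It remains to prove injectivity.

Let $Q$ be a full $\dd$-field inducing $x$, and let $p\in Q$. Then $Q$ is connected and lies in $\{q\mid N_q=N_p\}$. Both are principal bundles whose structure groups have identity component $H$. So $Q$ is the component considered in Proposition \ref{prop-canonical}.

We claim that $S\to\cA$ is an isomorphism onto the stabilizer of $Q$. An element of the kernel acts trivially on $Q$, so it lies in $N$, where $\tau$ is injective. Conversely, take an element of the stabilizer. Multiplying by an element of $S$, we may assume that its image in $\Gamma$ is trivial. Multiplying by an element of $L$, we may assume that it also fixes $p$. It then lies in $N_p=N$, which proves the claim.

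Thus every full field inducing $x$ arises from Proposition \ref{prop-canonical}. Any two of them differ by a translation by some $k\in K$, and this translation is an equivalence.
\end{proof}

\begin{remark}
In the setting of \cite{BBG}, take a datum with $N\cong\ker\eta$. Then $\theta|_N$ is a lift of $\ker\eta\to\Out(G)$, and $H^{\C}$ is the group denoted there by $G^{\theta}_0$. The extension $S/N$ plays the role of their pair $(\tau,c)$, and Definition \ref{def-datum}(3) plays the role of their compatibility condition with $\alpha$. Larger groups $N$ are needed because (\ref{eq-Np}) need not split. For instance, it does not split for duality acting on the sum of a stable orthogonal and a stable symplectic vector bundle, which is the example in \cite[Section 1]{BG}.
\end{remark}

\subsection{Fixed points in character varieties}

The definitions above also make sense with $(K,\lie m)$ replaced by $(G,0)$, and with $\U(1)\rtimes\Aut^{\pm}(X)$ replaced by $\Diff(X)$. Fields are then $G$-connections. Let $\widetilde{\mathcal R}(\dd)$ be the set of classes of reductive flat connections induced by $\dd$-fields. It is a subset of the character variety $\mathcal R(X,G)$.

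\begin{corollary}\label{cor-character}
For every subgroup $\Gamma\le H^1(X,Z)\rtimes(\Diff(X)\times\Out_{\R}(G))$ we have $\mathcal R(X,G)^{\Gamma}=\bigcup_{\dd}\widetilde{\mathcal R}(\dd)$, with a disjoint decomposition as in Theorem \ref{th-PNR}.
\end{corollary}
\begin{proof}
Compactness of $K$ was used only to see that the subgroup fixed by a set of automorphisms has finitely many components. This also holds for $G$, which is a finite cover of an open subgroup of the real algebraic group $\Aut(\lie g)$.
\end{proof}

Taking preimages in $\Diff(X)$, this covers every group of mapping classes, finite or not.

\section{Background on the Hitchin fibration}\label{sec-hitchin}

From now on $X$ is a compact Riemann surface of genus $g\ge4$ with canonical bundle $K_X$, and $G$ is a connected almost simple complex group. Fix $d\in\pi_1(G)$. We write $\cM=\cM_d$ and $\cC=\cC_d$, and $\cM_*$ for the stable and simple locus of $\cM$. Put $n=(g-1)\dim G$. A Zariski open subset is \textbf{big} if its complement has codimension at least two.

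\subsection{Known results}

Let $T$ be a maximal torus, with Lie algebra $\lie t$ and Weyl group $W$. Choose basic invariants $\chi=(\chi_1,\dots,\chi_r):\lie t\to\C^r$ with rational coefficients and degrees $2=d_1\le\dots\le d_r$. Only $d_1$ equals $2$. Let $\Delta$ be the polynomial on $\C^r$ such that $\Delta\circ\chi$ is the product of all the roots. It is reduced, and up to a scalar it is monic in the last variable \cite[Section 1]{Fringuelli}.

Put $\cT=\bigoplus_iK_X^{d_i}$ and $B=H^0(X,\cT)$, and let $h:\cM\to B$ be the Hitchin map. For $b\in B$, the cameral cover $\widetilde X_b\subset\lie t\otimes K_X$ is the preimage of $b(X)$ under $\chi$. Let $M\subset\cM$ be the moduli space of semistable $G$-bundles of type $d$, and put $M^{\circ}=M\cap\cM_*$. We use the following facts.

\begin{enumerate}
\item[(F1)] The variety $\cM$ is normal and irreducible of dimension $2n$. The map $h$ is proper and flat, with connected fibres of dimension $n$; see \cite{Faltings} and \cite[Theorem C]{CFFM}. The hyperkähler manifold $\cM_*$ has a holomorphic symplectic form $\omega$ of weight one for the action of $\C^*$.
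\item[(F2)] There is a dense $\C^*$-invariant open set $B^{\diamond}\subset B$, on which $\Delta(b)$ has simple zeros, with the following property. The preimage $h^{-1}(B^{\diamond})$ lies in $\cM_*$ and is a torsor, with Lagrangian fibres, under a $\C^*$-equivariant abelian scheme $\Prym\to B^{\diamond}$. This scheme is isogenous to the family of identity components of $(\mathrm{Jac}(\widetilde X_b)\otimes X_*(T))^W$ \cite{Faltings,DG,Ngo}.
\item[(F3)] The variety $M$ is normal and projective. The set $M^{\circ}$ is smooth and big in $M$, and $T^*M^{\circ}$ is big in $\cM$ \cite[Theorem II.6]{Faltings}. A positive power of the anticanonical bundle of $M^{\circ}$ extends to an ample line bundle $\Theta$ on $M$, and $\Pic(M^{\circ})\otimes\Q=\Q\,\Theta$ \cite{Faltings,BLS}.
\item[(F4)] The natural map $H^1(X,Z)\rtimes(\Aut(X)\times\Out(G,d))\to\Aut(M)$ is an isomorphism \cite[Theorem A]{Fringuelli}. If $M$ is isomorphic to a component of the moduli space of $G$-bundles on another curve of genus $g$, then that curve is isomorphic to $X$ \cite{BH,Fringuelli}.
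\end{enumerate}

By (F1) and (F3), every holomorphic function on $T^*M^{\circ}$ is pulled back from $B$, and likewise for regular functions. Note also that $M^{\circ}$ contains complete curves, since it is big in a projective variety.

\subsection{The period map}

Let $\xi$ and $\xi_B$ be the vector fields generating the actions of $\C^*$ on $\cM_*$ and on $B$.

\begin{proposition}\label{prop-period}
At a general point $b\in B^{\diamond}$, the kernel of the derivative of the period map of $\Prym$ is spanned by $\xi_B(b)$.
\end{proposition}
\begin{proof}
The kernel contains $\xi_B(b)$ by equivariance. We show that it has dimension at most one.

For each zero $x$ of $\Delta(b)$, choose a coordinate $z$ centred at $x$ and trivialize $K_X$ by $dz$. Define a linear form on the fibre $\cT_x$ by
\[
\ell_x(v)=d\Delta_{b(x)}(v)\big/\Delta(b)'(0).
\]
If $b$ moves in the direction $u\in B$, then the branch point $x$ moves with velocity $-\ell_x(u)$.

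For $v\in B$, consider the $W$-equivariant $\lie t$-valued one-form $\tilde v=(d\chi)^{-1}v$ on $\widetilde X_b$. A point over $x$ lies on the wall of exactly one pair of roots $\pm\rho$. Write elements of $\lie t$ as $\tfrac y2\rho^{\vee}+t^{\perp}$ with $\rho(t^{\perp})=0$, and use $(y^2,t^{\perp})$ as local coordinates on $\C^r$. In these coordinates let $b=(b^1,b^{\perp})$ and $v=(v^1,v^{\perp})$. Then $\widetilde X_b$ is given by $y^2=b^1(z)$, and in the coordinates $(y,t^{\perp})$ we have
\[
\tilde v=\Bigl(\frac{v^1}{2y},\,v^{\perp}\Bigr)dz=\frac{(v^1,\,2yv^{\perp})}{(b^1)'}\,dy.
\]
So $\tilde v$ is holomorphic, and its value at the ramification point is $\tfrac12\ell_x(v)\rho^{\vee}dy$.

Up to sign, the Kodaira--Spencer class of $\widetilde X_b$ in the direction $u$ is given by the principal parts of the meromorphic vector fields $\ell_x(u)\partial_z$ at the ramification points. The derivative of the period map, evaluated on $\tilde v$ and $\tilde w$, is the residue pairing of this class with the quadratic differential $(\tilde v,\tilde w)$ formed with the Killing form. Points over the same $x$ contribute equally, by $W$-invariance. The result is therefore
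\begin{equation}\label{eq-cubic}
\sum_x\kappa_x\,\ell_x(u)\ell_x(v)\ell_x(w),\qquad\text{with all }\kappa_x\neq0.
\end{equation}
This is the Balduzzi--Pantev formula \cite{Balduzzi}.

The matrix with entries $(\operatorname{grad}\chi_i,\operatorname{grad}\chi_j)$ is a polynomial function on $\C^r$. Its determinant is a non-zero scalar multiple of $\Delta$. Its columns lie in the image of $d\chi$, so $d\Delta$ kills them along $\Delta=0$. Evaluating the matrix on $b$ and counting lengths, we get an exact sequence
\begin{equation}\label{eq-log}
0\to\bigoplus_iK_X^{2-d_i}\to\cT\xrightarrow{(\ell_x)}\bigoplus_x\C_x\to0.
\end{equation}

Suppose that (\ref{eq-cubic}) vanishes for all $v$ and $w$. The common zeros of $\Delta$ and of its derivative in the last variable have codimension at least two, so a general section $b$ avoids them. Then every $\ell_x$ is non-zero on the summand $K_X^{d_r}$. Taking $v$ in that summand, we obtain
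\[
\sum_x\kappa'_x\,\ell_x(u)\,\ell_x(v\otimes w)=0,\qquad\text{with all }\kappa'_x\ne0,
\]
for all $v\in H^0(K_X^{d_r})$ and $w\in B$.

The products $v\otimes w$ span $H^0(K_X^{d_r}\otimes\cT)$, because multiplication of sections is onto for two line bundles of degree at least $2g+1$ \cite[Theorem 6]{Mumford}. Since $H^1(K_X^{d_r+2-d_i})=0$ for all $i$, the sequence (\ref{eq-log}) shows that $H^0(K_X^{d_r}\otimes\cT)$ maps onto $\bigoplus_x\C_x$. Hence $\ell_x(u)=0$ for all $x$. By (\ref{eq-log}) again, $u$ lies in $\bigoplus_iH^0(K_X^{2-d_i})$, which has dimension one.
\end{proof}

\subsection{Holomorphic vector fields}

For a holomorphic one-form $\beta$ on $B$, define a vector field $X_{\beta}$ on $\cM_*$ by $\iota_{X_{\beta}}\omega=h^*\beta$. The next statement is modelled on \cite{Baraglia}.

\begin{lemma}\label{lem-fields}
Every holomorphic vector field on $T^*M^{\circ}$, or on $\cM_*$, has the form $(u\circ h)\xi+X_{\beta}$ for a holomorphic function $u$ and a holomorphic one-form $\beta$ on $B$. The eigenvalues of $[\xi,\cdot\,]$ on such fields are non-negative integers, and its kernel is $\C\xi$.
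\end{lemma}
\begin{proof}
Let $\zeta$ be the field. By Hartogs' theorem it is defined on $\cM_*$. The components of $dh(\zeta)$ are holomorphic functions, so $\zeta$ projects to a vector field on $B$. The Kodaira--Spencer class vanishes in a direction that lifts. By Proposition \ref{prop-period}, the projected field is therefore $u\xi_B$. The function $u$ is holomorphic on $B$, because $\xi_B$ vanishes only at the origin.

The field $\zeta'=\zeta-(u\circ h)\xi$ is tangent to the fibres of $h$. By (F2), it equals $X_{\beta}$ over $B^{\diamond}$, for a holomorphic form $\beta$ on $B^{\diamond}$. Through each point of $\cM_*$ there is a germ of an $n$-dimensional submanifold which is finite over $B$. The trace of the restriction of $\iota_{\zeta'}\omega$ to this germ is holomorphic, and it is a positive integer multiple of $\beta$. Hence $\beta$ extends to the big set $h(\cM_*)$, and so to $B$.

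Finally, $\mathcal L_{\xi}\omega=\omega$ gives
\[
[\xi,(u\circ h)\xi+X_{\beta}]=(\xi_Bu\circ h)\,\xi+X_{\mathcal L_{\xi_B}\beta-\beta}.
\]
The coordinates on $B$ have weight at least two, and the last claim follows.
\end{proof}

\begin{corollary}\label{cor-tensors}
Every holomorphic endomorphism of the vector bundle $T^*M^{\circ}$ is a constant scalar. Every holomorphic one-form on $M^{\circ}$ is zero.
\end{corollary}
\begin{proof}
An endomorphism defines a fibrewise linear vector field on $T^*M^{\circ}$, which has eigenvalue $0$. A one-form defines a fibrewise constant vector field, which has eigenvalue $-1$.
\end{proof}

\section{Isometries}\label{sec-isometries}

Let $I$, $J$ and $IJ$ be the usual complex structures on $\cM_*$, where $I$ is that of Higgs bundles. Hitchin's metric depends only on the Killing form and on the conformal structure of $X$. So the stabilizer $\cS_d\le\cS$ of the component $\cM$ acts by isometries. The metric need not be complete, and the arguments below do not use completeness.

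\begin{lemma}\label{lem-holonomy}
Every parallel $I$-linear endomorphism of $T\cM_*$ is a scalar. Consequently, every isometry of $\cM_*$ carries $I$ to $\pm I$.
\end{lemma}
\begin{proof}
These endomorphisms are holomorphic. They form a finite-dimensional algebra $\cE$, closed under adjoints, on which $\U(1)$ acts. Suppose that $\cE\ne\C$. If $E\neq0$ is a weight vector of non-zero weight, then $E$ is nilpotent, so $E^*E$ is invariant and is not a scalar. Whether or not such an $E$ exists, $\cE$ therefore contains an invariant self-adjoint element $E_0$ that is not a scalar.

Along $M^{\circ}$, the element $E_0$ preserves the weight decomposition $T\cM_*=TM^{\circ}\oplus T^*M^{\circ}$. By Corollary \ref{cor-tensors} it acts on each summand by a scalar, and the two scalars differ. Hence $TM^{\circ}$ is the restriction of a parallel complex subbundle of $T\cM_*$. This subbundle is locally the tangent bundle of a de Rham factor of a Ricci-flat Kähler manifold, so its determinant is flat. Then $\Theta$ has degree zero on complete curves in $M^{\circ}$, contrary to (F3). So $\cE=\C$.

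It follows that the parallel real endomorphisms are spanned by $1,I,J,IJ$. An isometry therefore acts orthogonally on the span of the three Kähler forms. The forms of $J$ and $IJ$ are exact, since $\omega=d\iota_{\xi}\omega$. The form of $I$ is not exact, since there are complete curves. The isometry preserves the plane of exact forms, and hence its orthogonal line.
\end{proof}

\begin{lemma}\label{lem-killing}
Every isometry of $\cM_*$ commutes with the action of $\R_{>0}\subset\C^*$.
\end{lemma}
\begin{proof}
Let $\lie a$ be the finite-dimensional real Lie algebra of holomorphic vector fields whose real part is Killing. It contains $i\xi$. A field in $\lie a\cap i\lie a$ is parallel, so it vanishes by Lemma \ref{lem-holonomy}. Thus $\lie a\otimes_{\R}\C$ embeds in the space of holomorphic vector fields.

The weights of $\U(1)$ on a complexified real representation are symmetric about zero. By Lemma \ref{lem-fields} they must all vanish, and $\lie a=\R\,i\xi$. By Lemma \ref{lem-holonomy}, an isometry therefore multiplies the generator of $\R_{>0}$ by a real constant. The volume form is a constant multiple of $\omega^n\wedge\bar\omega^n$, so this generator has constant non-zero divergence. Hence the constant is $1$.
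\end{proof}

\begin{theorem}\label{th-isometries}
Every isometry $f$ of $\cM_*$ is induced by an element of $\cS_d$.
\end{theorem}
\begin{proof}
The set $M^{\circ}$ is a connected component of the fixed locus of $\R_{>0}$ in $\cM_*$. Its attracting set is the dense open set $T^*M^{\circ}$, so the attracting set of no other component is open. By Lemma \ref{lem-killing}, $f$ preserves $M^{\circ}$ and $T^*M^{\circ}$, and it is $\R$-linear on the fibres.

The restriction $f|_{M^{\circ}}$ is holomorphic or antiholomorphic. It therefore acts on the holomorphic sections of the powers of the anticanonical bundle. By (F3), normality and GAGA, it acts on $\bigoplus_mH^0(M,\Theta^m)$, and so it extends to $M$.

Suppose that $f$ is antiholomorphic. Then $M$ is isomorphic to its complex conjugate, which is a component of the moduli space of $G$-bundles on the conjugate curve. By (F4), $X$ has an antiholomorphic automorphism. This automorphism reverses $I$ and sends $d$ to $-d$. A Chevalley involution of $G$ preserves $I$ and also sends $d$ to $-d$. Their product is an element of $\cS_d$ reversing $I$. Composing with it, we may assume that $f$ is holomorphic.

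By (F4) we may further assume that $f$ is the identity on $M$. By Corollary \ref{cor-tensors}, $f$ is then multiplication by a scalar on $T^*M^{\circ}$. This scalar lies in $\U(1)$, because $f$ preserves volume.
\end{proof}

\section{Automorphisms of the de Rham moduli space}\label{sec-deRham}

The variety $\cC$ is irreducible of dimension $2n$ \cite{Li}. It is analytically isomorphic to an affine variety \cite{Simpson94}, so it contains no complete curves. The connections on bundles in $M^{\circ}$ form an open subset $\cC^{\circ}\subset\cC$, and the forgetful map $\pi:\cC^{\circ}\to M^{\circ}$ is a torsor under $T^*M^{\circ}$.

\begin{lemma}\label{lem-big}
The open set $\cC^{\circ}$ is big in $\cC$.
\end{lemma}
\begin{proof}
Simpson's moduli space of $t$-connections is a $\C^*$-equivariant family over the $t$-line, with fibres $\cM$ at $t=0$ and $\cC$ at $t=1$. Every orbit in it has a limit at $t=0$ \cite{Simpson97}. The locus where the underlying bundle does not lie in $M^{\circ}$ is closed and invariant. A component of $\cC\setminus\cC^{\circ}$ of dimension $e$ sweeps out an irreducible subset of this locus of dimension $e+1$. Its closure meets $t=0$, and does so in dimension $e$. The intersection lies in $\cM\setminus T^*M^{\circ}$, so $e\le2n-2$ by (F3).
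\end{proof}

An automorphism $f$ of $\cC$ thus restricts to an isomorphism between big open subsets of $\cC^{\circ}$.

\subsection{The divisor at infinity}

Let $\overline{\cC^{\circ}}\to M^{\circ}$ be the projective completion of the affine bundle $\cC^{\circ}$, and let $D$ be its divisor at infinity. For a rational function $\phi$, let $\deg\phi$ be the order of its pole along $D$. This is its degree along the fibres of $\pi$. The leading term of $\phi$ is a homogeneous rational function on $T^*M^{\circ}$.

We need the following results over an algebraically closed field of large characteristic $p$. The superscript $(1)$ denotes the Frobenius twist, and $\Fr:B\to B^{(1)}$ is the relative Frobenius.

\begin{enumerate}
\item[(F5)] The invariant polynomials of the $p$-curvature define a morphism $h_p$ from the stack of $G$-connections to $B^{(1)}$. Étale locally over $B^{(1)}$, this stack is isomorphic to the stack of Higgs bundles on $X^{(1)}$, equivariantly for the Picard stack of symmetries of the Hitchin fibration \cite{CZ}.
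\end{enumerate}

In particular, the generic fibre of $h_p:\cC^{\circ}\to B^{(1)}$ is open in a torsor under a smooth group whose identity component is $\Prym^{(1)}$. The number of components of this group is bounded independently of $p$ \cite[Section 4.10]{Ngo}.

By Jacobson's formula, the $p$-curvature of $\nabla+t\varphi$ is a polynomial in $t$ with top term $t^p\varphi^{[p]}$. Also $\chi_i(\varphi^{[p]})=\chi_i(\varphi)^p$, as one checks on $\lie t$. So for a non-zero $q\in\oo(B^{(1)})$ that is homogeneous of weight $m$,
\begin{equation}\label{eq-leading}
\deg h_p^*q=pm,\quad\text{and the leading term of $h_p^*q$ is }(\Fr\circ h)^*q.
\end{equation}
In particular, $h_p$ is dominant on $\cC^{\circ}$.

\begin{proposition}\label{prop-degree}
Let $f$ be an automorphism of $\cC$. Then $\deg f^*\phi=\deg\phi$ for every non-zero rational function $\phi$.
\end{proposition}
\begin{proof}
Fix $\phi$ and a polarization of $\Prym$. Spread out all the varieties and maps above, together with $f$ and $\phi$, over a finitely generated subring of $\C$. After inverting one element, the following hold on every geometric fibre.
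\begin{itemize}
\item The map $f$ is an isomorphism between big open subsets of $\cC^{\circ}$. The degrees of $\phi$ and $f^*\phi$ are the same as over $\C$.
\item The variety $\cM$ is normal, $T^*M^{\circ}$ is big in it, and $h$ is proper and is a $\Prym$-torsor over $B^{\diamond}$. Hence $\oo(T^*M^{\circ})=\oo(B)$.
\item The map from $B^{\diamond}$ to the moduli space of polarized abelian varieties has general fibres of dimension one. Over $\C$ this follows from Proposition \ref{prop-period}.
\end{itemize}
It is enough to prove the equality on one geometric fibre. We choose a fibre over an uncountable algebraically closed field $k$ of large characteristic $p$, and work over $k$ for the rest of the proof.

\smallskip
\emph{Step 1: the ring $R=\oo(\cC^{\circ})$ equals $\oo(B^{(1)})$.}
Filter $R$ by degree. Taking leading terms and using (\ref{eq-leading}), we get
\[
\oo(B)^p\subset\gr R\subset\oo(T^*M^{\circ})=\oo(B).
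\]
So $\gr R$ is a finite $\oo(B)^p$-module whose rank is a power of $p$. Lifting generators shows that $R$ is finite over $\oo(B^{(1)})$. Comparing the growth of the filtered pieces shows that it has the same rank.

On the other hand, the generic fibre of $h_p$ is smooth. So the degree of the algebraic closure of $k(B^{(1)})$ in $k(\cC^{\circ})$ is the number of geometric components of this fibre, which is less than $p$. The rank is therefore $1$, and $R=\oo(B^{(1)})$ by normality.

Since $R$ is integrally closed in $k(\cC^{\circ})$, it also follows that the generic fibre is geometrically connected. It is thus open in a torsor under $\Prym^{(1)}$.

\smallskip
\emph{Step 2: the induced automorphism of $B^{(1)}$ commutes with $\Gm$.}
Regular functions extend from big open sets, so $f$ acts on $R$. By Step 1, there is an automorphism $F$ of $B^{(1)}$ with $h_p\circ f=F\circ h_p$. Birational abelian varieties are isomorphic, so $\Prym^{(1)}_{F(b)}\cong\Prym^{(1)}_b$ for general $b$.

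The isomorphism class of $\Prym^{(1)}_b$ is constant on $\Gm$-orbits. For general $b$ it is therefore also constant on a dense open subset of the curve $F(\Gm b)$. An abelian variety has only countably many polarizations, and $k$ is uncountable. So the classifying map of the polarized family is constant on orbits, and also on $F(\Gm b)$. Its general fibres are invariant and one-dimensional, so they are finite unions of orbits.

Hence $F$ maps the closure of a general orbit $\Gm b$ onto the closure of $\Gm F(b)$. Distinct orbit closures meet only at the origin, so $F(0)=0$. The normalizations of the two closures are both identified with the quotient of the affine line by the generic stabilizer, which is again an affine line. The map $F$ induces an automorphism of this line fixing $0$ and $1$, which must be the identity. Thus $F(t\cdot b)=t\cdot F(b)$.

\smallskip
\emph{Step 3: the degree is determined by its restriction to $k(B^{(1)})$.}
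Adjoin a variable $t$, fixed by $f^*$. Define a discrete valuation $v$ on $k(\cC^{\circ})(t)$ by
\[
v\Bigl(\sum_i\phi_it^i\Bigr)=\min_i\,(i-\deg\phi_i).
\]
Taking leading terms identifies its residue field with $k(T^*M^{\circ})$.

Let $w$ be the restriction of $v$ to $\mathsf F=k(B^{(1)})(t)$. By (\ref{eq-leading}), the residue field of $w$ is $k(B^{(1)})$. It is generated by the classes of $t^{pm}q$, for coordinates $q$ of weight $m$, and it is embedded in $k(T^*M^{\circ})$ by $\Fr\circ h$. By Step 2, $f^*$ preserves $\mathsf F$ and $w$. So $v$ and $v'=v\circ f^*$ both extend $w$. Their residue field extensions are isomorphic, over an automorphism of the residue field of $w$. We must show that $v=v'$.

By Step 1, $k(\cC^{\circ})(t)$ is the function field of a torsor $V$ under the abelian variety $\Prym^{(1)}_b$ over $\mathsf F$, where $b$ now denotes the generic point. This abelian variety has good reduction at $w$. Indeed, it is isomorphic to $\Prym^{(1)}_{t^p\cdot b}$, and the point $t^p\cdot b$ specializes to the generic point of $B^{(1)}$.

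Choose a finite Galois extension $\mathsf F_1/\mathsf F$ over which $V$ has a point, and an extension $w_1$ of $w$ to $\mathsf F_1$. Then $V_{\mathsf F_1}$ is the generic fibre of an abelian scheme $\mathcal V$ over the valuation ring of $w_1$. The Galois group acts transitively on the extensions of $w$. So each of $v$ and $v'$ has an extension to $\mathsf F_1(V)$ that restricts to $w_1$. Let $v_1$ be either of these extensions.

The residue field of $v_1$ has transcendence degree $n$ over that of $w_1$. So $v_1$ is a prime divisor over the regular scheme $\mathcal V$, which is proper over the valuation ring. Suppose that its centre is not the generic point of the special fibre. Abhyankar's theorem says that an exceptional prime divisor over a regular scheme is ruled over its centre \cite[Proposition 3]{Abhyankar}. The residue field of $v_1$ is then ruled over that of $w_1$.

But the residue field of $v_1$ is a finite extension of $k(T^*M^{\circ})$. So $T^*M^{\circ}$ would be dominated by a family of rational curves contracted by $\Fr\circ h$, and hence by $h$. This is impossible, because the general fibre of $h$ is an abelian variety.

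Both extensions are therefore the valuation of the special fibre of $\mathcal V$, with the same normalization on $\mathsf F_1$. Hence $v=v'$.
\end{proof}

\subsection{Descent to the moduli space of bundles}

\begin{theorem}\label{th-deRham}
The natural homomorphism
\[
H^1(X,Z)\rtimes(\Aut(X)\times\Out(G,d))\longrightarrow\Aut(\cC)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
The action on $\cC^{\circ}$ covers the action on $M^{\circ}$, so injectivity follows from (F4).

Let $f\in\Aut(\cC)$. By Lemma \ref{lem-big} and Proposition \ref{prop-degree}, $f$ is an isomorphism between big open subsets of $\overline{\cC^{\circ}}$, and it preserves $D$. It therefore acts on
\[
\Pic(\overline{\cC^{\circ}})\otimes\Q=\Q\,\Theta\oplus\Q\,D,
\]
fixing $D$ and preserving effective classes.

We claim that an effective class $x\Theta+yD$ has $x\ge0$ and $y\ge0$. Restriction to a general fibre over $M^{\circ}$ gives $y\ge0$. For the other inequality, we may assume that the divisor does not contain $D$. Restrict it to $D$, and pull it back to the complement of the zero section in $T^*M^{\circ}$. There $\oo(D)$ becomes trivial, so we obtain an effective divisor of class $x\Theta$.

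By (F3), a general Hitchin fibre meets $T^*M^{\circ}$ in a big open subset. So there is a complete curve in $T^*M^{\circ}$ that misses the zero section and does not lie in this divisor. The affine morphism to $M^{\circ}$ does not contract the curve, so $\Theta$ has positive degree on it. Hence $x\ge0$.

Write $f^*\Theta=x\Theta+yD$. Then $x>0$ and $y\ge0$. Since $(f^{-1})^*\Theta=x^{-1}\Theta-x^{-1}yD$, we get $y=0$. The sections of $\Theta^m$ on $\overline{\cC^{\circ}}$ are the same as on $M$, and $\Theta$ is ample on $M$. So $f$ covers an automorphism of $M$. By (F4), we may assume that this automorphism is the identity.

Now $f^*$ is an automorphism of the sheaf of $\oo_{M^{\circ}}$-algebras $\pi_*\oo_{\cC^{\circ}}$, because functions extend from big open sets. It preserves the degree, so $f$ is affine on every fibre of $\pi$. By Corollary \ref{cor-tensors}, its linear part is a constant scalar.

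If this scalar were not $1$, the fixed points of $f$ in $\cC^{\circ}$ would form a section of $\pi$. Then $\cC$ would contain complete curves, which is impossible. So $f$ is translation by a one-form on $M^{\circ}$, and this form is zero by Corollary \ref{cor-tensors}.
\end{proof}

\section{Fixed points for general \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-general}

We keep the assumptions of Section \ref{sec-hitchin}. We identify the points of $\cM$ and of $\cC$ with the classes of harmonic fields of type $d$.

\begin{theorem}\label{th-general}
Let $\Gamma$ be a group of isometries of $\cM_*$, or a group of algebraic automorphisms of $\cC$. Then $\Gamma$ is the image of a subgroup $\widetilde\Gamma\le\cS_d$, which is finite if $\Gamma$ is. In particular, $\Gamma$ acts on the whole of $\cM$. Its fixed locus is
\[
\cM^{\Gamma}=\bigcup_{\dd}\wcM(\dd)\cap\cM,
\]
where $\dd$ runs over the data for $\widetilde\Gamma$. Each fixed point is induced by a full $\dd$-field, and the datum and the field are unique up to equivalence.
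\end{theorem}
\begin{proof}
For automorphisms of $\cC$, Theorem \ref{th-deRham} identifies $\Gamma$ with a finite subgroup $\widetilde\Gamma$ of $\cS_d$.

For isometries, let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\cS_d$. It maps onto $\Gamma$ by Theorem \ref{th-isometries}. The subgroup $\U(1)$ acts faithfully on $\cM_*$ and has finite index in $\cS_d$. So the kernel of $\widetilde\Gamma\to\Gamma$ is finite. This kernel acts trivially on $\cM$, by continuity.

In both cases the remaining assertions are Theorem \ref{th-PNR} for $\widetilde\Gamma$.
\end{proof}

\begin{corollary}
For any group $\Gamma$ of algebraic automorphisms of $\cC$, every component of $\cM_*^{\Gamma}$ is a hyperkähler submanifold of $\cM_*$.
\end{corollary}
\begin{proof}
By Theorem \ref{th-deRham}, $\Gamma$ is finite and acts by isometries preserving both $I$ and $J$.
\end{proof}

\end{document}
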